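\documentclass[10pt]{article}

\usepackage{amsmath,latexsym,amssymb,a4}

\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\proof}{\paragraph{Proof}}
\newcommand{\carre}{\hfill$\Box$}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Weighted paths and heat kernel decay on percolation clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
{\bf Short title}: Weighted paths on percolation clusters.

\noindent
{\bf Abstract}: we give a short proof of the theorem of Mathieu and Remy that the
heat kernel on a supercritical percolation cluster of $\Z^d$ is almost surely
$O(t^{-d/2})$, with a deterministic constant. Functions on the cluster are extended
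to the whole lattice, and a local Nash inequality is obtained from the
Cauchy--Schwarz inequality along straight segments. Neither isoperimetry nor a
renormalized process is needed.

\section{Introduction}

We state the result for the two models considered by Mathieu and Remy \cite{MR}.
One proof covers both.

\subsection{Site percolation in $2D$}

Under the probability $Q$, the sites of $\Z^2$ are independently open with
probability $p$, and an edge is open when both its endpoints are. Write $\omega$ for
the configuration, $\CC$ for the open cluster of $0$, and $p_c$ for the critical
parameter. The walk $(X_t,\,t\geq0)$ on $\CC$ crosses each open edge at its current
position at rate $1/4$. Its law when $X_0=x$ is $P^\omega_x$.

\begin{theorem}
\label{th1}
Let $p>p_c$. One can find $c_1=c_1(p)$ with the following property. For $Q$-almost
every $\omega$ with $\#\CC=\infty$, there is $t_0(\omega)<\infty$ such that
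\[
 P_0^{\omega}[X_t=y]\leq c_1\,t^{-1}
 \qquad\mbox{for all } y\in\CC \mbox{ and } t\geq t_0(\omega)\,.
\]
\end{theorem}

\subsection{Bond percolation in $\Z^d$}

Now the edges of $\Z^d$ are independently open with probability $p$. We keep the same
notation. At the times of a Poisson process of rate $1$, the walk picks one of the
$2d$ edges at its position uniformly, and crosses it if it is open.

\begin{theorem}
\label{th2}
Let $d\geq2$ and $p>p_c$. One can find $c_1=c_1(p,d)$ with the following property.
For $Q$-almost every $\omega$ with $\#\CC=\infty$, there is $t_0(\omega)<\infty$ such
that
\[
 P_0^{\omega}[X_t=y]\leq c_1\,t^{-d/2}
 \qquad\mbox{for all } y\in\CC \mbox{ and } t\geq t_0(\omega)\,.
\]
\end{theorem}

\paragraph{Remarks:}
\begin{itemize}
\item These are Theorems 1.1 and 1.2 of \cite{MR}, where they are deduced from an
isoperimetric inequality in boxes; see also Benjamini and Mossel \cite{BM}. Heicklen
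and Hoffman \cite{HH} obtained a bound with an extra logarithmic factor. Barlow
\cite{Ba} proved two-sided Gaussian estimates.
\item The shortest earlier proofs we know combine the isoperimetric inequality of Pete
\cite{Pe}, or that of Berger, Biskup, Hoffman and Kozma \cite[Appendix]{BBHK}, with
the evolving set bound of Morris and Peres \cite{MP}. They use a block
renormalization, the $*$-connectedness of boundaries, the isoperimetric inequality of
$\Z^d$ and a Peierls argument. None of these steps appears below.
\item Our only input from percolation theory is that a large box is very likely to
contain exactly one large cluster (Theorem \ref{good}). The proofs just mentioned
start from the same kind of event. We use a rate for its probability, which the
classical slab argument provides (Appendix \ref{app}).
\item We do not reprove the isoperimetric and spectral gap estimates of \cite{MR} for
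finite boxes.
\end{itemize}

\subsection{A local Nash inequality}

Let $|x|=\max_i|x_i|$, $B(x,n)=\{y\in\Z^d:|y-x|\leq n\}$ and $\BB^n=B(0,n)$. Diameters
refer to $|\cdot|$, and $e_1,\dots,e_d$ is the canonical basis. The positive constants
$c$ and $C$ depend only on $p$ and $d$ and may change from line to line. The meaning
of ``large enough'' may depend on $\omega$. Norms of functions on $\CC$ are taken for
the counting measure. The Dirichlet form of the walk is
\[
 \EE(f)=\frac1{2d}\sum_{\{z,z'\}}(f(z)-f(z'))^2\,,
\]
where the sum runs over the open edges of $\CC$. Both theorems follow from the next
statement.

\begin{proposition}
\label{nash}
In either model, for $p>p_c$, there is $A=A(p,d)$ such that the following holds
$Q$-a.s.\ on $\{\#\CC=\infty\}$. For all large enough integers $r$ and all
nonnegative $f\in\ell^1(\CC)$,
\begin{equation}
\label{eq-nash}
 \sum_{x\in\CC\cap\BB^{r^5}}f(x)^2\leq A\,r^2\,\EE(f)+A\,r^{-d}\,\|f\|_1^2\,.
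\end{equation}
\end{proposition}

On the full lattice, one proves (\ref{eq-nash}) by comparing $f(x)$ with $f(x+v)$ along
a path made of $d$ segments. On $\CC$, such paths must make detours, and paying for the
worst detour at every step costs a power of $\log r$. Instead, we charge the detour at
$x$ to a resistance $w(x)$. Resistances in series add, so only the \emph{average} of
$w$ along a segment matters, and this average is bounded by a law of large numbers.

Several of the ingredients are known. Functions on the cluster are extended to the
lattice by Armstrong and Dario \cite{AD}, who use a partition into good cubes to
prove Sobolev inequalities; see also \cite{DG}. The comparison with a weighted lattice
energy in Lemma \ref{extension} is a variant of the coercivity estimate of Lamacz,
Neukamm and Otto \cite{LNO}, who studied the model where all bonds in one direction are
open. For that model, Mourrat and Otto \cite{MO} bounded the return probability, with
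a random prefactor, by means of an anchored Nash inequality, and they left the usual
percolation model aside. The recent extension \cite{ACSY} of their method covers
percolation clusters, but takes a Sobolev inequality on the underlying graph as an
input. Weighted paths, and the passage from translation estimates to Nash
inequalities, are classical \cite{DS,SC}. Section \ref{proofs} is Nash's argument
\cite{Na}, localized in the spirit of \cite[Section 3]{Ba}. Our contribution is to
combine these ideas with averaging along segments, which gives the full theorems
directly.

\section{The weights}

\subsection{A preliminary result}

A \emph{cluster of a box} is a connected component of the open subgraph restricted to
that box.

\begin{definition}
For an integer $n\geq1$, the box $B(x,n)$ is \emph{good} if one of its clusters
touches all $2d$ faces and all its other clusters have diameter less than $n/2$.
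Otherwise it is \emph{bad}.
\end{definition}

\begin{theorem}[\cite{Pi,PP}; see also {\cite[Section 7.4]{Gr}}]
\label{good}
In either model, for $p>p_c$,
\[
 q_n:=Q[\BB^n\mbox{ is bad}\,]\leq C e^{-cn}\,.
\]
\end{theorem}

For $x\in\Z^d$, set
\[
 w(x)=1+\sum_{n\geq1}(n+1)^{2d+1}\,{\bf 1}_{\{B(x,n)\ {\rm is\ bad}\}}\,.
\]
The expectation $\bar w$ of $w(x)$ is finite and does not depend on $x$. In particular,
almost surely, every $x$ has a least integer $R(x)\geq1$ such that $B(x,n)$ is good for
all $n\geq R(x)$. Either $R(x)=1$ or $B(x,R(x)-1)$ is bad, so
\begin{equation}
\label{wR}
 w(x)\geq R(x)^{2d+1}\geq 1\,.
\end{equation}

\begin{lemma}
\label{local}
Almost surely on $\{\#\CC=\infty\}$, for all $x\in\Z^d$ and $n\geq R(x)$, the set $\CC$
meets $B(x,n)$, and any two points of $\CC\cap B(x,n/2)$ are joined by an open path in
$B(x,n)$.
\end{lemma}

\proof
For $n\geq R(x)$, let $\KK_n$ be the large cluster of $B(x,n)$. A point of
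$\CC\cap B(x,n/2)$ is joined to the boundary of $B(x,n)$, so its cluster in that box
has diameter at least $n/2$ and must be $\KK_n$. This proves the second claim, and shows
that $0\in\KK_n$ for large $n$. Since $\KK_n$ has diameter $2n\geq(n+1)/2$, we have
$\KK_n\subset\KK_{n+1}$. Hence $\KK_n\subset\CC$ for every $n\geq R(x)$.
\carre

\subsection{The weight of a segment}

An \emph{$r$-segment} is a set of the form $\{x,x+e_i,\dots,x+(r-1)e_i\}$. Let
$\kappa=\bar w+1$.

\begin{lemma}
\label{segments}
Almost surely, for large enough $r$, every $r$-segment $S\subset\BB^{2r^5}$ satisfies
$\sum_{x\in S}w(x)\leq\kappa r$.
\end{lemma}

\proof
Let $m=10d+4$. We use the Marcinkiewicz--Zygmund inequality \cite[Section 10.3]{CT}: a
sum of $k$ independent copies of a centered variable $\xi$ has $L^m$ norm at most
$C\sqrt k\,\|\xi\|_{L^m}$.

Fix an $r$-segment $S$ and put $\xi_n(x)={\bf 1}_{\{B(x,n)\ {\rm is\ bad}\}}-q_n$, so that
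$\|\xi_n(x)\|_{L^m}\leq2q_n^{1/m}$. Split $S$ into residue classes modulo $2n+1$. Within
a class, the boxes $B(x,n)$ are disjoint, so the variables $\xi_n(x)$ are i.i.d.
By the triangle inequality over $n$ and over the classes, and by Theorem \ref{good},
\[
 \Big\|\sum_{x\in S}(w(x)-\bar w)\Big\|_{L^m}
 \leq C\sum_{n\geq1}(n+1)^{2d+1}\,(2n+1)\,\sqrt r\;q_n^{1/m}
 \leq C\sqrt r\,.
\]
Markov's inequality gives $Q[\sum_{x\in S}w(x)>\kappa r]\leq Cr^{-m/2}=Cr^{-5d-2}$. There
are at most $Cr^{5d}$ choices of $S\subset\BB^{2r^5}$, so the Borel--Cantelli lemma
applies.
\carre

\section{Proof of the Nash inequality}

From now on, $\omega$ is a fixed configuration with $\#\CC=\infty$ for which the
conclusions of Lemmas \ref{local} and \ref{segments} hold.

\subsection{Extension to the lattice}

For $x\in\Z^d$, choose a point $\pi(x)$ of $\CC$ at minimal distance from $x$. Given a
nonnegative $f\in\ell^1(\CC)$, define two functions on $\Z^d$ by
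\[
 F(x)=f(\pi(x))\,,\qquad G(x)=\max_{1\leq i\leq d}|F(x+e_i)-F(x)|\,.
\]
Note that $F=f$ on $\CC$.

\begin{lemma}
\label{extension}
We have
\[
 \sum_{x\in\Z^d}\frac{F(x)}{w(x)}\leq C\,\|f\|_1
 \qquad\mbox{and}\qquad
 \sum_{x\in\Z^d}\frac{G(x)^2}{w(x)}\leq C\,\EE(f)\,.
\]
\end{lemma}

\proof
If $z\in B(x,6R(x))$, then $1+|x-z|\leq7R(x)$. Hence, for every $z\in\Z^d$,
\begin{equation}
\label{overlap}
 \sum_{x\,:\,z\in B(x,6R(x))}R(x)^{-d-1}
 \leq\sum_{x\in\Z^d}\Big(\frac{7}{1+|x-z|}\Big)^{d+1}\leq C\,.
\end{equation}
By Lemma \ref{local}, $|\pi(x)-x|\leq R(x)$. So (\ref{wR}) and (\ref{overlap}) give
$\sum_{x:\,\pi(x)=z}1/w(x)\leq C$ for every $z\in\CC$, which proves the first bound.

The point $x+e_i$ is within distance $R(x)+1$ of $\CC$, so
$|\pi(x+e_i)-x|\leq R(x)+2\leq3R(x)$. By Lemma \ref{local} with $n=6R(x)$, a
self-avoiding open path in $B(x,6R(x))$ joins $\pi(x)$ to $\pi(x+e_i)$. It has at most
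$(13R(x))^d$ edges. The Cauchy--Schwarz inequality and (\ref{wR}) yield
\[
 \frac{G(x)^2}{w(x)}\leq 13^d\,R(x)^{-d-1}
 \sum_{\{z,z'\}\subset B(x,6R(x))}(f(z)-f(z'))^2\,,
\]
where $\{z,z'\}$ runs over open edges of $\CC$. Now sum over $x$ and use
(\ref{overlap}).
\carre

\subsection{Averaging over translations}

We prove Proposition \ref{nash}. Let $r$ be large enough for Lemma \ref{segments}, and
let $V=\{0,\dots,r-1\}^d$. For $x\in\BB^{r^5}$, the cube $x+V$ lies in $\BB^{2r^5}$, so
each $r$-segment in it has total weight at most $\kappa r$. We use this twice.

First, for $v\in V$, go from $0$ to $v$ by increasing the first coordinate, then the
second, and so on. Let $\gamma_v$ be the set of starting points of the steps. It is
covered by $d$ of the $r$-segments contained in $V$. For $x\in\BB^{r^5}$, the
Cauchy--Schwarz inequality gives
\[
 (F(x+v)-F(x))^2\leq\Big(\sum_{z\in\gamma_v}G(x+z)\Big)^2
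 \leq d\kappa r\sum_{z\in\gamma_v}\frac{G(x+z)^2}{w(x+z)}\,.
\]
Sum over $x$. Since $\#\gamma_v\leq dr$, Lemma \ref{extension} shows that
\begin{equation}
\label{translation}
 \sum_{x\in\BB^{r^5}}(F(x+v)-F(x))^2\leq C\,r^2\,\EE(f)\,.
\end{equation}

Second, $x+V$ is a disjoint union of $r^{d-1}$ of the $r$-segments, so the average of $w$
over it is at most $\kappa$. By Jensen's inequality,
\begin{equation}
\label{volume}
 \sum_{v\in V}\frac1{w(x+v)}\geq\frac{r^d}{\kappa}\qquad\mbox{for } x\in\BB^{r^5}.
\end{equation}

Finally, from $a^2\leq(b-a)^2+2ab$ and $w\geq1$ we get, for $x\in\CC$,
\[
 \frac{f(x)^2}{w(x+v)}\leq(F(x+v)-F(x))^2+2f(x)\,\frac{F(x+v)}{w(x+v)}\,.
\]
Sum over $v\in V$ and $x\in\CC\cap\BB^{r^5}$. Using (\ref{volume}) on the left, and
(\ref{translation}) and the first bound of Lemma \ref{extension} on the right, we obtain
\[
 \frac{r^d}{\kappa}\sum_{x\in\CC\cap\BB^{r^5}}f(x)^2
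 \leq C\,r^{d+2}\,\EE(f)+C\,\|f\|_1^2\,.
\]
This is (\ref{eq-nash}).
\carre

\section{Proofs of the theorems}
\label{proofs}

Write $h_t(x,y)=P^\omega_x[X_t=y]$; this kernel is symmetric. The number $N$ of jump
attempts before time $T$ is Poisson with mean $T$, so $E[2^N]=e^T$. By Markov's
inequality,
\begin{equation}
\label{poisson}
 P^\omega_x[\,|X_s-x|\geq2T\,]\leq(e/4)^T\qquad\mbox{for } 0\leq s\leq T\,.
\end{equation}

\paragraph{On the diagonal:}
Take $t$ so large that every integer $r\geq t^{1/4}$ satisfies (\ref{eq-nash}), $r\geq4$
and $(e/4)^{r^4}\leq r^{-d}$. Fix $x\in\CC$ with $|x|\leq2t$. For $0\leq s\leq t$, put
\[
 u_s=h_{s/2}(x,\cdot)\,,\qquad \phi(s)=\|u_s\|_2^2=h_s(x,x)\in(0,1]\,.
\]
Then $\|u_s\|_1=1$ and, the generator being bounded on $\ell^2(\CC)$,
$\phi'(s)=-\EE(u_s)$.

Let $r\geq t^{1/4}$ be an integer. Points outside $\BB^{r^5}$ are at distance at least
$r^5-2r^4\geq2r^4$ from $x$. By (\ref{poisson}) with $T=r^4$, they contribute at most
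$r^{-d}$ to $\|u_s\|_1$, and hence to $\|u_s\|_2^2$. So (\ref{eq-nash}) gives
\[
 \phi(s)\leq-A\,r^2\,\phi'(s)+(A+1)\,r^{-d}\,.
\]
For each $s$, choose the least integer $r\geq t^{1/4}$ for which the last term is at
most $\phi(s)/2$. Set $\psi=\phi^{-1/d}$, so that $\psi\geq1$ and $\psi'\geq0$. Then
$r^2\leq C(\sqrt t+\psi(s)^2)$, and
\[
 1\leq-2A\,r^2\,\frac{\phi'}{\phi}
 =2Ad\,r^2\,\frac{\psi'}{\psi}
 \leq C\,(\sqrt t+\psi)\,\psi'\qquad\mbox{on } [0,t]\,.
\]
Integrating in $s$, we find $t\leq C(\sqrt t\,\psi(t)+\psi(t)^2)$, whence
$\psi(t)\geq c\sqrt t$. In other words, for some $c_1=c_1(p,d)$ and all large enough $t$,
\begin{equation}
\label{diagonal}
 h_t(x,x)\leq c_1\,t^{-d/2}\qquad\mbox{for all } x\in\CC \mbox{ with } |x|\leq2t\,.
\end{equation}

\paragraph{Off the diagonal:}
Let $y\in\CC$. If $|y|\leq2t$, then by the Cauchy--Schwarz inequality and
(\ref{diagonal}),
\[
 h_t(0,y)=\sum_{z\in\CC}h_{t/2}(0,z)\,h_{t/2}(y,z)
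 \leq\sqrt{h_t(0,0)\,h_t(y,y)}\leq c_1\,t^{-d/2}\,.
\]
If $|y|>2t$, then $h_t(0,y)\leq(e/4)^t$ by (\ref{poisson}), and this is less than
$c_1t^{-d/2}$ for large $t$. Theorems \ref{th1} and \ref{th2} are proved.
\carre

\appendix
\section*{Appendix}

\section{Good boxes}
\label{app}

Theorem \ref{good} is a published result. To show how little it involves, we recall its
standard derivation from the following two facts, valid for $p>p_c$.
\begin{itemize}
\item For site or bond percolation on $\Z^2$, the rectangle $[0,m]\times[0,k]$ contains an
open path from its left side to its right side with probability at least
$1-C(m+1)e^{-ck}$. See \cite[Theorem 11.1]{Ke}; for bonds, this also follows from duality
and subcritical exponential decay \cite[Chapters 5 and 11]{Gr}.
\item For bond percolation in $d\geq3$, there are an integer $L$ and $\delta>0$ such that,
for every $n$, any two points of $T=[-n,n]^{d-1}\times[0,L]$ are joined by an open path
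in $T$ with probability at least $\delta$. This is the finite form of the
Grimmett--Marstrand theorem \cite{GM}; see \cite[Lemma 7.78]{Gr}.
\end{itemize}

Let $k=\lceil n/2\rceil$. A \emph{slice} in direction $i$ is a set
$H=\{x\in\BB^n:a\leq x_i\leq a+k\}$ with $a$ an integer in $[-n,n-k]$. It has a bottom, a
top and $2d-2$ lateral faces. A \emph{traversal} of $H$ is an open path in $H$ from bottom
to top. The box $\BB^n$ is good as soon as:
\begin{enumerate}
\item[(a)] it has a cluster of diameter $2n$;
\item[(b)] in each slice, any two traversals are joined within the slice to each other and
to every lateral face (the two traversals may be equal).
\end{enumerate}
Indeed, a cluster of diameter at least $n/2$ traverses a slice in some direction $i$. By
(b), it touches both faces of $\BB^n$ in each direction $j\neq i$. It then traverses a
slice in direction $j$, so it touches the two remaining faces as well. Two such clusters
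therefore traverse a common slice, and coincide by (b).

\paragraph{The case $d=2$:}
With probability at least $1-Cn^2e^{-ck}$, every slice has a lengthwise open crossing. This
gives (a). It also gives (b), since by planarity such a crossing meets every traversal of
its slice.

\paragraph{The case $d\geq3$:}
The box contains $\lfloor(2n+1)/(L+1)\rfloor$ disjoint copies of $T$. In each of them,
independently, two opposite corners are joined with probability at least $\delta$. So (a)
fails with probability at most $Ce^{-cn}$.

For (b), fix a slice $H$, points $x,y$ of its bottom, and a lateral face $\Gamma$. Starting
from the bottom, stack $M=\lfloor k/(L+1)\rfloor$ disjoint copies $T_1,\dots,T_M$ of $T$ in
$H$. At step $j$, condition on the edges of $H$ with an endpoint strictly below $T_j$. If
these edges do not join both $x$ and $y$ to $T_j$, then $x$ and $y$ are not both starting
points of traversals. If they do, choose points $x_j,y_j\in T_j$ to which they join $x$ and
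$y$ respectively (with $x_1=x$ and $y_1=y$). The edges inside $T_j$ are independent of the
conditioning. By the Harris inequality, $x_j$ is joined in $T_j$ to both $y_j$ and $\Gamma$
with conditional probability at least $\delta^2$. Hence the probability that $x$ and $y$
both start traversals, while $x$ is not joined in $H$ to both $y$ and $\Gamma$, is at most
$(1-\delta^2)^M$. A union bound over the polynomially many choices of $(H,x,y,\Gamma)$
completes the proof.
\carre

\end{document}
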